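\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssubset}{\subset\subset}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Vector fields and partial smoothing]{Complex vector fields and partial smoothing of the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the Bergman projection of a smoothly bounded domain in $\mathbb{C}^n$. Herbig, McNeal, and Straube showed that a Sobolev estimate for $Bf$ needs only the derivatives of $f$ along one tangential, complex transversal vector field. We prove two results. (i) The field need not be tangential: three inequalities on its boundary values suffice, and they do so in $L^p$ for all $1<p\leq\infty$. (ii) On pseudoconvex domains there is a converse. It gives a necessary and sufficient condition for real fields, for tangential fields, for nowhere tangential fields, for all fields in the plane, and for all fields taken modulo complex tangential ones.
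\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega\ssubset\mathbb{C}^n$ be a domain with smooth boundary $b\Omega$ and Bergman projection $B$. We study the following question: along which vector fields $X$ is it enough to differentiate $f$ in order to control all derivatives of $Bf$? Vector fields have complex coefficients in $C^\infty(\overline\Omega)$, and $H^k_X(\Omega)$ is the space of $f$ with $f,Xf,\dots,X^kf\in L^2(\Omega)$.

Herbig, McNeal, and Straube \cite[Theorem 1.1]{HMS} proved that
\begin{equation}\label{E:HMS}
B:H^{k_1}(\Omega)\to H^{k_2}(\Omega)\quad\text{implies}\quad B:H^{k_1}_X(\Omega)\to H^{k_2}(\Omega)
\end{equation}
if $X$ is tangent to $b\Omega$ and \emph{complex transversal}, that is, nowhere in $T^{1,0}(b\Omega)\oplus T^{0,1}(b\Omega)$. Herbig and McNeal \cite{HM} had found this phenomenon on domains with compact $\bar\partial$-Neumann operator. Charpentier, Dupain, and Mounkaila \cite{CDM} extended it to weighted projections on domains of finite type, with $L^p$ versions on some of these domains. Herbig \cite{Her1} treated the harmonic Bergman projection. The fields in these theorems are all tangential. We remove that hypothesis and determine what has to replace it.

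Let $\delta\in C^\infty(\mathbb{C}^n)$ be positive exactly on $\Omega$ and equal to the signed boundary distance near $b\Omega$. Let $N$ be its gradient. Split $X=X^{1,0}+X^{0,1}$ by type and put
\begin{gather*}
\alpha=X^{1,0}\delta,\qquad \beta=X^{0,1}\delta,\qquad \nu=\alpha+\beta=X\delta,\\
Q=|\alpha|^2-|\beta|^2,\qquad X_b=X-\nu N .
\end{gather*}
On $b\Omega$, $\nu$ is the normal component of $X$ and $X_b$ is the tangential part.

\begin{definition}
The field $X$ is \emph{admissible} if, for every $\eta\in(0,1)$, there is a constant $C_\eta>0$ such that on $b\Omega$
\begin{itemize}
\item[(A1)] $\alpha\neq0$,
\item[(A2)] $|\nu|^{1+\eta}\leq C_\eta\, Q$,
\item[(A3)] $|X_b\nu|+|\overline{X_b}\,\nu|\leq C_\eta|\nu|^{1-\eta}$.
\end{itemize}
\end{definition}

The fields of \cite{HMS} are the admissible ones with $\nu=0$ on $b\Omega$. Every field in the open set where $|\alpha|>|\beta|$ on $b\Omega$ is admissible too. So are certain fields that are tangential on only a part of $b\Omega$; see \eqref{E:example}.

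\begin{theorem}\label{T:main}
Let $\Omega\ssubset\mathbb{C}^n$ be smoothly bounded and let $X$ be admissible. Let $k\in\mathbb{N}$, $1<p\leq\infty$, and $1/p+1/q=1$. If $X^jf\in L^p(\Omega)$ for $0\leq j\leq k$, then there is a $g\in W^{k,p}(\Omega)$ with
\[
\|g\|_{W^{k,p}}\leq C\sum_{j=0}^k\|X^jf\|_{L^p}
\]
such that $\int_\Omega (f-g)\bar h=0$ for every holomorphic $h\in L^q(\Omega)$. The constant $C$ does not depend on $f$. In particular,
\begin{equation}\label{E:range}
B\bigl(H^k_X(\Omega)\bigr)=B\bigl(H^k(\Omega)\bigr)\qquad\text{for all }k\in\mathbb{N}.
\end{equation}
\end{theorem}

No regularity of $B$ is assumed, and the theorem fails for $p=1$ (Remark \ref{R:p1}). Taking for $h$ the Bergman kernel $K(\cdot,z)$ gives $Bf=Bg$, and hence the following extension of \eqref{E:HMS}.

\begin{corollary}\label{C:main}
Let $\Omega,X,k,p,q$ be as in Theorem \ref{T:main}. If $p<2$, assume that $K(\cdot,z)\in L^q(\Omega)$ for all $z\in\Omega$, so that $B$ is defined on $L^p(\Omega)$ by its kernel. If $B$ maps $W^{k,p}(\Omega)$ boundedly into a normed space $E$, then $Bf\in E$ and
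\[
\|Bf\|_E\leq C\sum_{j=0}^k\|X^jf\|_{L^p}
\]
whenever the right-hand side is finite.
\end{corollary}

The field $N^{1,0}$ is admissible and annihilates conjugate holomorphic functions. Thus Corollary \ref{C:main} also contains the second theorem of \cite{HMS}, on projections of such functions, which was developed further in \cite{Her2,RZ,Thuc}. For this particular field, the integration by parts in Bell's lemma \cite{Bell} would suffice. The idea of replacing $f$ by a better function with the same projection is also Bell's; see \cite{Str} as well.

Here is the idea of the proof for $k=1$. As in \cite{HMS}, we pair $f$ with a holomorphic function $h$, write $h$ as $\overline Xu$ plus an error, and estimate $u$ by Hardy's inequality. The new difficulty is that $u$ must vanish at the boundary points where $\nu\neq0$. Since $h$ is holomorphic, it can be moved along $\overline X$ for a \emph{complex} time $\tau$, by evaluating it at a point $\Phi(z,\tau)=z+\tau\overline Xz+\cdots$. We obtain $u$ by integrating in $\tau$, starting at the time $t\approx-\delta/\bar\nu$ at which the formal flow of $\overline X$ meets $b\Omega$. To leading order,
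\[
\delta(\Phi(z,t))=\delta(z)\,Q/|\nu|^2 ,
\]
so the positivity of $Q$ keeps the path of integration in $\Omega$. Where $\nu$ is very small we start from a point well inside $\Omega$ instead. Conditions (A2) and (A3) allow the two anti-derivatives to be patched together.

\medskip

Our second result is a converse. Call $X$ \emph{smoothing} if \eqref{E:range} holds. When $B$ preserves every $H^k(\Omega)$, this is equivalent to \eqref{E:HMS} holding for all pairs $(k_1,k_2)$. That is the case, for example, on convex domains and on pseudoconvex domains of finite type; see \cite{BS}. Call $Z$ \emph{complex tangential} if $Z^{1,0}\delta=Z^{0,1}\delta=0$ on $b\Omega$.

\begin{theorem}\label{T:converse}
Let $\Omega\ssubset\mathbb{C}^n$ be smoothly bounded and pseudoconvex, and let $X$ be any vector field.
\begin{itemize}
\item[(a)] If $X$ is smoothing, then {\rm(A1)} and {\rm(A2)} hold.
\item[(b)] Suppose that $X_b=cT$ on $b\Omega$, with $c$ a smooth function and $T$ a smooth real tangential field. Then $X$ is smoothing if and only if it is admissible.
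\item[(c)] The fields $X+Z$, with $Z$ complex tangential, are all smoothing if and only if {\rm(A1)} and {\rm(A2)} hold and
\begin{equation}\label{E:A3strong}
\bigl|d(\nu|_{b\Omega})\bigr|\leq C_\eta|\nu|^{1-\eta}\quad\text{on }b\Omega,\qquad 0<\eta<1.
\end{equation}
\end{itemize}
\end{theorem}

The hypothesis of \cite{HMS} involves only the boundary values of $\alpha$ and $\beta$. Part (c) gives the weakest possible hypothesis of that kind. For individual fields, the two theorems give the following.

\begin{corollary}\label{C:converse}
Let $\Omega$ be as in Theorem \ref{T:converse}.
\begin{itemize}
\item[(i)] A tangential field is smoothing if and only if it is complex transversal.
\item[(ii)] A real field is smoothing if and only if it is tangential and complex transversal.
\item[(iii)] A nowhere tangential field is smoothing if and only if $|\alpha|>|\beta|$ on $b\Omega$.
\item[(iv)] If $n=1$, a field is smoothing if and only if it is admissible.
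\end{itemize}
\end{corollary}

For (ii), note that a real field has $Q=0$. To illustrate (iv), consider
\begin{equation}\label{E:example}
X=N^{1,0}-N^{0,1}+\varphi N
\end{equation}
on the unit disc. Here $\nu=\varphi$ and $Q=\re\varphi$ on the circle. This field is smoothing for $\varphi=\exp(-1/(\im z)^2)$. It is not smoothing for $\varphi=(\im z)^{2m}$, however large $m$ is.

When $n\geq2$, the assumption on $X_b$ in (b) cannot be dropped: on the ball there is a smoothing field that violates (A3). This example, and the individual fields that our results leave undecided, are described in Remark \ref{R:ball}.

\medskip

Section \ref{S:prelim} contains notation and two preliminary lemmas. In Section \ref{S:main} we deduce Theorem \ref{T:main} from an anti-differentiation result, Proposition \ref{P:anti}, which is proved in Section \ref{S:anti}. Theorem \ref{T:converse} is proved in Section \ref{S:converse}.

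\section{Function spaces, admissibility, and a maximal function}\label{S:prelim}

We write $(f,g)=\int_\Omega f\bar g$, and $\|\cdot\|$ for the $L^2(\Omega)$ norm. The derivatives $X^jf$ are distributions on $\Omega$, and $H^k_X(\Omega)$ is a Hilbert space with $\|f\|_{k,X}^2=\sum_{j\leq k}\|X^jf\|^2$. The notation $A\lesssim A'$ means $A\leq CA'$ with $C$ independent of the functions and points under consideration, and $A\approx A'$ means $A\lesssim A'\lesssim A$. For $z$ near $b\Omega$, let $z'$ be the nearest boundary point. Then $(z',\delta(z))$ are collar coordinates, in which volume is comparable to the product measure.

We first carry the admissibility conditions into the part of $\Omega$ where $|\nu|$ is much larger than $\delta$.

\begin{lemma}\label{L:slow}
Let $X$ be admissible and $0<\epsilon<1$. Put
\[
R=\{z\in\Omega:\ \delta(z)<\delta_0,\ |\nu(z)|>\delta(z)^{1-\epsilon}\},\qquad \kappa=Q/|\nu|\ \text{ on }R .
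\]
If $\delta_0$ is small enough, then on $R$
\begin{gather}
|\nu(z)|\approx|\nu(z')|,\qquad \delta^{\epsilon/3}\leq|\nu|^{\epsilon/3}\lesssim\kappa\lesssim1,\label{E:kappa}\\
|\overline X^{j}\nu|+|\overline X^{j}\bar\nu|\leq C_{j,\eta}\,|\nu|\,\delta^{-\eta}\qquad\text{for all } j\in\mathbb{N},\ \eta>0.\label{E:slow}
\end{gather}
\end{lemma}

\begin{proof}
On $R$ we have $\delta<|\nu|\delta^\epsilon$, so $|\nu(z)|\approx|\nu(z')|$. By (A2),
\[
Q\geq c|\nu|^{1+\epsilon/3}-C\delta\geq|\nu|^{1+\epsilon/3}\bigl(c-C\delta^{2\epsilon/3}\bigr).
\]
Also $Q=\re((\alpha-\beta)\bar\nu)\lesssim|\nu|$. This proves \eqref{E:kappa}.

Write $X_b=T_1+iT_2$ with $T_1,T_2$ real, and let $0<\sigma<1$. By (A3), $|\nu|^\sigma$ is uniformly Lipschitz along the integral curves of $T_1$ and $T_2$ in $b\Omega$. Given a word $W=T_{i_1}\cdots T_{i_j}$ and $z\in R$, put
\[
G(s)=\nu\bigl(e^{s_jT_{i_j}}\cdots e^{s_1T_{i_1}}z'\bigr),\qquad \ell=|\nu(z')|^\sigma .
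\]
Then $|G|\lesssim|\nu(z')|$ on the cube $[-\ell,\ell]^j$. The Taylor polynomial of $G$ of a fixed degree greater than $j+1/\sigma$ obeys the same bound there. Its coefficient of $s_1\cdots s_j$ is $W\nu(z')$, and therefore $|W\nu(z')|\lesssim\ell^{-j}|\nu(z')|$. Hence
\[
|W\nu(z)|\lesssim|\nu|^{1-j\sigma}+\delta\lesssim|\nu|\,\delta^{-j\sigma}.
\]
The ideal of $C^\infty(\overline\Omega)$ generated by $\nu$, $\bar\nu$, and all $W\nu$, $W\bar\nu$ is invariant under $\overline X=T_1-iT_2+\bar\nu N$. As $\sigma$ is arbitrary, \eqref{E:slow} follows.
\end{proof}

Now fix $k\in\mathbb{N}$, $s\geq0$, and $1\leq q<\infty$. Let $V$ be a small ball centered on $b\Omega$, and let $V'$ be the concentric ball of half the radius. For $h$ holomorphic on $\Omega\cap V$ put
\[
\|h\|_V=\|\delta^{k+s}h\|_{L^q(\Omega\cap V)},\qquad L=k+s+2n .
\]
If $w\in\Omega\cap V'$, the ball of radius $\delta(w)/2$ about $w$ lies in $\Omega\cap V$. The mean value inequality and Cauchy's estimates on it give
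\begin{equation}\label{E:crude}
|h(w)|+\delta(w)|\nabla h(w)|\lesssim\delta(w)^{-L}\|h\|_V .
\end{equation}
This bound will handle all error terms. For the main term we use a variant of Peetre's maximal function \cite{Pee}.

\begin{lemma}\label{L:max}
Fix $K\geq1$. There is a function $m\geq0$ on $b\Omega\times(0,\infty)$ such that
\begin{equation}\label{E:max}
|h(w)|\lesssim\bigl(1+|w-z'|/r\bigr)^{2n}m(z',r)
\end{equation}
whenever $z'\in b\Omega$, $w\in\Omega\cap V'$, and $r/K\leq\delta(w)\leq Kr$, and such that $M(z',y)=\int_y^\infty r^{k-1}m(z',r)\,dr$ satisfies
\begin{equation}\label{E:Hardy}
\int_{b\Omega}\int_0^\infty y^{sq}M(z',y)^q\,dy\,dz'\lesssim\|h\|_V^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_r=\{w\in\Omega\cap V: r/(2K)\leq\delta(w)\leq2Kr\}$ and
\[
m(z',r)^q=r^{-2n}\int_{S_r}\bigl(1+|w-z'|/r\bigr)^{-2n}|h(w)|^q\,dw .
\]
The mean value inequality gives \eqref{E:max}. The integral of $(1+|w-z'|/r)^{-2n}$ over $z'\in b\Omega$ is $O(r^{2n-1})$, so Fubini's theorem gives
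\[
\int_{b\Omega}\int_0^\infty r^{(k+s)q}m(z',r)^q\,dr\,dz'\lesssim\|h\|_V^q .
\]
Now use Hardy's inequality on $(0,\infty)$, in the form
$\|y^s\int_y^\infty\phi\|_{L^q}\leq(s+1/q)^{-1}\|r^{s+1}\phi\|_{L^q}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

The next proposition takes the place of the anti-differentiation result of \cite{HMS}. Part (iii) is the boundary condition that non-tangential fields require. Theorem \ref{T:main} needs only $s=0$; general $s$ is used in Remark \ref{R:weights}.

\begin{proposition}\label{P:anti}
Let $X$ be admissible, $k\in\mathbb{N}$, $s\geq0$, and $1\leq q<\infty$. Let $V$ be a small ball centered at $z_0\in b\Omega$. There is a concentric ball $U\subset V$ with the following property. For each bounded holomorphic function $h=u_0$ on $\Omega\cap V$, there are $u_j,e_j\in C^\infty(\Omega\cap U)$, $1\leq j\leq k$, such that
\begin{itemize}
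\item[(i)] $\overline Xu_j=u_{j-1}+e_j$,
\item[(ii)] $\|\delta^su_k\|_{L^q(\Omega\cap U)}+\sum_j\|e_j\|_{L^q(\Omega\cap U)}\lesssim\|h\|_V$,
\item[(iii)] $u_j$ and $\nu u_j/\delta$ belong to $L^q(\Omega\cap U)$.
\end{itemize}
\end{proposition}

Here and in Section \ref{S:anti}, $\chi_0:\mathbb{R}\to[0,1]$ is smooth, equals $0$ on $(-\infty,2]$, and equals $1$ on $[3,\infty)$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $s\geq0$, and suppose that
\[
[f]:=\sum_{j=0}^k\|\delta^{-s}X^jf\|_{L^p}<\infty .
\]
We first show that
\begin{equation}\label{E:dual}
|(f,h)|\lesssim[f]\,\|\delta^{k+s}h\|_{L^q}\qquad\text{for $h$ holomorphic with $\delta^sh\in L^q(\Omega)$}.
\end{equation}
This is clear if $f$ is supported in a fixed compact subset of $\Omega$. By a partition of unity, we may therefore assume that $f$ vanishes outside a compact subset of one of the balls $U$ of Proposition \ref{P:anti}.

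Suppose first that $h$ is a bounded holomorphic function on $\Omega\cap V$. The formal adjoint of $\overline X$ is $-X-\operatorname{div}X$. Put $f_j=(-X-\operatorname{div}X)^jf$, so that $\|\delta^{-s}f_j\|_{L^p}\lesssim[f]$ for $j\leq k$. With $\psi_\sigma=\chi_0(\delta/\sigma)$, the definition of distributional derivatives gives
\[
(f_j,\psi_\sigma u_j)=\bigl(f_{j-1},\psi_\sigma(u_{j-1}+e_j)\bigr)+\bigl(f_{j-1},u_j\overline X\psi_\sigma\bigr).
\]
The function $\overline X\psi_\sigma$ is $O(|\nu|/\delta)$ and vanishes where $\delta>3\sigma$. By (iii) and dominated convergence, the last term tends to $0$ with $\sigma$. Passing to the limit and summing over $j$, we obtain
\[
(f,h)=(f_k,u_k)-\sum_{j=1}^k(f_{j-1},e_j).
\]
By (ii), $|(f,h)|\lesssim[f]\,\|h\|_V$.

For general $h$, apply this to $h_\sigma(z)=h(z+\sigma N(z_0))$. Since $V$ is small, $\delta(z+\sigma N(z_0))\geq\delta(z)+\sigma/2$ on $V$ for small $\sigma>0$. Hence $h_\sigma$ is bounded on $\Omega\cap V$ and $\|h_\sigma\|_V\leq\|\delta^{k+s}h\|_{L^q}$. Moreover, $\delta^sh_\sigma$ is a translate of $\delta^sh$ times a factor that is at most $1$ and tends to $1$ pointwise. As $q<\infty$, it converges to $\delta^sh$ in $L^q(\Omega\cap V)$. This proves \eqref{E:dual}.

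By \eqref{E:dual} and the Hahn--Banach theorem, there is a $g_0$ with $\|g_0\|_{L^p}\lesssim[f]$ and $(f,h)=(\delta^{k+s}g_0,h)$ for all such $h$. Choose $c>0$ so that $\delta(z)/2\leq\delta(w)\leq2\delta(z)$ whenever $z\in\Omega$ and $|w-z|\leq c\,\delta(z)$. Let $\phi$ be a smooth radial function with integral $1$, supported in the ball of radius $c$, and set
\[
g(w)=\int_\Omega\phi\Bigl(\frac{w-z}{\delta(z)}\Bigr)\delta(z)^{k+s-2n}g_0(z)\,dz .
\]
Differentiation under the integral and Schur's test give
\begin{equation}\label{E:g}
\|\delta^{j-k-s}\nabla^jg\|_{L^p}\lesssim[f],\qquad0\leq j\leq k .
\end{equation}
Fubini's theorem and the mean value property give $(g,h)=(\delta^{k+s}g_0,h)=(f,h)$. The case $s=0$ is the theorem.
\end{proof}

\begin{remark}\label{R:weights}
Let $X$ be tangential and complex transversal, and let $\omega$ be $\delta^{2s}$ times a positive function in $C^\infty(\overline\Omega)$. Then $|X^j\omega|\lesssim\omega$. If $X^jf\in L^2(\omega)$ for $j\leq k$, apply the above to $\omega f$. By \eqref{E:g}, $g/\omega$ has all derivatives of order at most $k$ in $L^2(\omega)$, and it has the same weighted Bergman projection as $f$. So weighted Sobolev estimates imply directional ones like those of \cite{CDM}, on every smoothly bounded domain and for every real $s\geq0$.
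\end{remark}

\begin{remark}\label{R:p1}
Theorem \ref{T:main} fails for $p=k=1$ and $X=\partial/\partial\theta$ on the unit disc. Indeed, $(g,h)=\bigl((1-|z|^2)(2g+zg_z),h\bigr)$ for $g\in W^{1,1}$ and holomorphic polynomials $h$. The theorem would thus give
\[
|(f,h)|\lesssim(\|f\|_{L^1}+\|Xf\|_{L^1})\sup\delta|h| .
\]
Every $F\in L^1$ is the sum of a radial function and some $Xf$, with $\|f\|_{L^1}+\|Xf\|_{L^1}\lesssim\|F\|_{L^1}$. Taking $h=XG$ would yield $\sup|G|\lesssim\sup\delta|G'|$ for holomorphic polynomials $G$ with $G(0)=0$. The partial sums of $\sum z^j/j$ violate this.
\end{remark}

\section{Anti-differentiation in complex time}\label{S:anti}

\subsection{General set-up}
Write $Y=\overline X$, so that $Y\delta=\bar\nu$ and $Y^{1,0}\delta=\bar\beta$. With $L=k+s+2n$ as before, fix $\epsilon>0$, $\eta$, and $J\in\mathbb{N}$ such that
\begin{equation}\label{E:param}
(2L+1)\epsilon q<1,\qquad\eta=\epsilon/3,\qquad\epsilon J\geq L+1 .
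\end{equation}
Let $R$ and $\kappa$ be as in Lemma \ref{L:slow}.

We use truncated Lie series, a standard source of approximate solutions for complex vector fields (see \cite{BCH}). For $\tau\in\mathbb{C}$ put
\[
\Phi(z,\tau)=\sum_{j=0}^J\frac{\tau^j}{j!}\,Y^jz,\qquad F(z,\tau)=h(\Phi(z,\tau)),
\]
where $Y^jz=(Y^jz_1,\dots,Y^jz_n)$. Taylor's formula gives
\begin{equation}\label{E:Taylor}
\delta(\Phi(z,\tau))=\delta(z)+2\re\bigl(\tau\bar\beta(z)\bigr)+O(|\tau|^2).
\end{equation}
Where $\Phi\in\Omega\cap V'$, the function $F$ is holomorphic in $\tau$. We have $(Y-\partial_\tau)\Phi=\tau^JY^{J+1}z/J!$. Because $h$ is holomorphic, the chain rule and \eqref{E:crude} give
\begin{equation}\label{E:F}
|F|\lesssim\delta(\Phi)^{-L}\|h\|_V,\qquad|(Y-\partial_\tau)F|\lesssim|\tau|^J\delta(\Phi)^{-L-1}\|h\|_V .
\end{equation}

Let $\sigma(z)$ be a smooth complex-valued function such that $\Phi(z,\cdot)$ maps the segment $[\sigma(z),0]$ into $\Omega\cap V'$. Define
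\[
G_j=\frac{(-\tau)^{j-1}}{(j-1)!}\,F,\qquad I_j[\sigma](z)=\int_{\sigma(z)}^0G_j(z,\tau)\,d\tau\quad(j\geq1),\qquad I_0[\sigma]=h .
\]
Differentiating the integral, we find
\[
YI_j[\sigma]=\int_\sigma^0(Y-\partial_\tau)G_j\,d\tau+G_j(\cdot,0)-(1+Y\sigma)G_j(\cdot,\sigma).
\]
Consequently $YI_j[\sigma]=I_{j-1}[\sigma]+E_j[\sigma]$, where
\begin{equation}\label{E:error}
E_j[\sigma]=\int_\sigma^0\frac{(-\tau)^{j-1}}{(j-1)!}(Y-\partial_\tau)F\,d\tau-(1+Y\sigma)G_j(\cdot,\sigma).
\end{equation}
The last term is harmless if $Y\sigma$ is very close to $-1$, or if $\Phi(z,\sigma)$ stays away from $b\Omega$. We construct one starting time of each kind.

\subsection{The two starting times}
On $R$ put $D=\bar\nu^{-1}Y$, so that $D\delta=1$, and define
\[
t=\sum_{j=1}^J\frac{(-\delta)^j}{j!}\,D^{j-1}(1/\bar\nu).
\]
When $D$ is applied the sum telescopes, and $1+Yt=\bar\nu(-\delta)^JD^J(1/\bar\nu)/J!$. By induction, $\bar\nu^{j+1}D^j(1/\bar\nu)$ is a polynomial in the quotients $Y^i\bar\nu/\bar\nu$, $i\leq j$. So \eqref{E:slow} gives $|D^j(1/\bar\nu)|\lesssim|\nu|^{-j-1}\delta^{-\eta}$ for $j\leq J$. Since $\delta/|\nu|<\delta^\epsilon$ on $R$, it follows that
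\begin{equation}\label{E:t}
t=-\frac{\delta}{\bar\nu}\bigl(1+O(\delta^{2\eta})\bigr),\qquad|t|\lesssim\delta^\epsilon,\qquad|1+Yt|\lesssim\delta^{\epsilon J-\eta}.
\end{equation}
If $U$ is small, \eqref{E:kappa} now gives
\begin{equation}\label{E:depth}
\kappa|t|\gtrsim|\nu(z')|^{\eta-1}\delta\gtrsim\delta\qquad\text{on }R\cap U .
\end{equation}

Let $\chi=\chi_0(|\nu|\delta^{\epsilon-1})$. On $\Omega\cap U$ this function is smooth and supported in $R$. There are two cases.

If $\nu(z_0)\neq0$, we take $U$ so small that $\chi=1$ and $\kappa\approx1$ on $\Omega\cap U$. No second starting time is needed, and all terms below that involve $t_0$ are to be omitted.

If $\nu(z_0)=0$, then $\beta(z_0)=-\alpha(z_0)\neq0$ by (A1). We take $U$ so small that $|\beta|\approx1$ on $\Omega\cap U$, and put $t_0=c_0\beta$ with a constant $c_0>0$.

\begin{lemma}\label{L:triangle}
If first $c_0$ and then $U$ are chosen small enough, the following holds. Let $z\in\Omega\cap U$ and $\tau=\theta t+\theta_0t_0$ with $\theta,\theta_0\in[0,1]$, where $\theta=0$ if $z\notin R$, and $\theta_0=0$ if $\nu(z_0)\neq0$. Then $\Phi(z,\tau)\in\Omega\cap V'$ and
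\[
\delta(\Phi(z,\tau))\approx\delta+\theta\kappa|t|+\theta_0 .
\]
\end{lemma}

\begin{proof}
Membership in $V'$ holds because $|\Phi-z|\lesssim\delta^\epsilon+c_0$. We have $2\re(\beta/\nu)=1-Q/|\nu|^2$. Hence \eqref{E:Taylor} and \eqref{E:t} give
\[
\delta(\Phi)=(1-\theta)\delta+\theta\,\frac{\delta}{|\nu|}\bigl(\kappa+O(\delta^{2\eta})\bigr)+\theta_0c_0\bigl(2|\beta|^2+O(c_0)\bigr).
\]
The first error is absorbed by $\kappa\gtrsim\delta^\eta$, and the second by $|\beta|^2$. Finally, $(1-\theta)\delta+\theta\kappa|t|\approx\delta+\theta\kappa|t|$ by \eqref{E:depth}.
\end{proof}

In particular, when both starting times are defined at $z$, the function $F(z,\cdot)$ is holomorphic near the closed triangle with vertices $0,t,t_0$. By Cauchy's theorem,
\[
I_j[t]-I_j[t_0]=\int_t^{t_0}G_j\,d\tau .
\]
On this side of the triangle, $\tau=(1-\theta_0)t+\theta_0t_0$. As $\delta\lesssim\kappa|t|\lesssim1$, we have there
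\begin{equation}\label{E:side}
\delta(\Phi)\approx r:=\kappa|t|+\theta_0,\qquad|\tau|+|\Phi-z'|\lesssim r/\kappa .
\end{equation}

\subsection{Proof of Proposition \ref{P:anti}}
Set
\begin{align*}
u_j&=\chi I_j[t]+(1-\chi)I_j[t_0],\\
e_j&=\chi E_j[t]+(1-\chi)E_j[t_0]+(Y\chi)\int_t^{t_0}G_j\,d\tau .
\end{align*}
Then (i) holds. Since $h$ is bounded, so is $u_j$. Moreover, $|I_j[t]|\lesssim(\delta/|\nu|)\sup|h|$, while $|\nu|/\delta\leq3\delta^{-\epsilon}$ wherever $\chi\neq1$. Thus $|\nu u_j|/\delta\lesssim\delta^{-\epsilon}\sup|h|$. As $\epsilon q<1$, this proves (iii).

We next estimate $e_j$. On $[t,0]$ we have $|\tau|\lesssim\delta^\epsilon$ and $\delta(\Phi)\gtrsim\delta$. By \eqref{E:F}, \eqref{E:error}, and \eqref{E:t},
\[
|E_j[t]|\lesssim\bigl(\delta^{\epsilon J-L-1}+\delta^{\epsilon J-\eta-L}\bigr)\|h\|_V\lesssim\|h\|_V .
\]
On $[t_0,0]$ we have $\delta(\Phi)\gtrsim|\tau|$. Since $J\geq L+1$ and $|t_0|\approx1$, also $|E_j[t_0]|\lesssim\|h\|_V$. Where $d\chi\neq0$ we have $|\nu|\approx\delta^{1-\epsilon}$. There \eqref{E:slow} gives $|Y\chi|\lesssim\delta^{-\epsilon}$, and \eqref{E:side} gives $\delta(\Phi)\gtrsim\kappa|t|\gtrsim\delta^{2\epsilon}$ on $[t,t_0]$. Altogether,
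\[
|e_j|\lesssim\delta^{-(2L+1)\epsilon}\|h\|_V .
\]
By \eqref{E:param}, the $L^q$ norm of $e_j$ is $\lesssim\|h\|_V$.

It remains to estimate $u_k$. Write $y=\delta(z)$, and use Lemma \ref{L:max} with $K$ large in terms of the constants in Lemma \ref{L:triangle} and \eqref{E:side}. Let $\sigma=t$ if $\nu(z_0)\neq0$, and $\sigma=t_0$ otherwise. On $[\sigma,0]$ we have $\delta(\Phi)\approx y+|\tau|\gtrsim|\Phi-z'|$. Hence
\[
|I_k[\sigma]|\lesssim\int_0^{|\sigma|}\varrho^{k-1}m(z',y+\varrho)\,d\varrho\leq M(z',y),
\]
and \eqref{E:Hardy} gives the required bound for $\delta^sI_k[\sigma]$. If $\nu(z_0)\neq0$, we are done.

If $\nu(z_0)=0$, then $u_k=I_k[t_0]+\chi\int_t^{t_0}G_k\,d\tau$. Put $a=|\nu(z')|$; the second term vanishes if $a=0$. By \eqref{E:side} and \eqref{E:max}, followed by \eqref{E:kappa} and \eqref{E:depth},
\[
\Bigl|\int_t^{t_0}G_k\,d\tau\Bigr|\lesssim\kappa^{-k-2n}M(z',\kappa|t|)\lesssim a^{-\eta L}M(z',ca^{\eta-1}y)\qquad\text{on }R\cap U .
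\]
Multiply by $y^s$ and take the $L^q$ norm in $y$, with $z'$ fixed. After a dilation, the result is at most a constant times
\[
a^{(1-\eta)(s+1/q)-\eta L}\,\|y^sM(z',y)\|_{L^q(dy)} .
\]
The exponent of $a$ is positive, because $\eta L<1/(6q)$ and $\eta<1/3$. Integrating over $z'$ and using \eqref{E:Hardy} completes the proof of (ii). \qed

\section{Proof of Theorem \ref{T:converse}}\label{S:converse}

We test the smoothing property on approximate solutions of $Xf=0$, in the manner of H\"ormander's nonsolvability argument \cite{Hor60}. The first step replaces global holomorphic functions by a local exponential.

For $P\in b\Omega$ let $\zeta_P(z)=2\sum_j\delta_{z_j}(P)(z_j-P_j)$. Real coordinates $(x,y,u)\in\mathbb{R}\times\mathbb{R}\times\mathbb{R}^{2n-2}$ centered at $P$ are \emph{adapted} if $y=\delta$ and
\[
y+ix=\zeta_P+O(|z-P|^2).
\]
For instance, one can take $x=\im\zeta_P$ and linear functions $u$. We work with sequences of points, charts, parameters, and functions, and suppress the index. All constants are independent of that index. The charts are defined on balls of a fixed radius, and they and their inverses are uniformly bounded in $C^\infty$.

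In this section, $\chi\in C_0^\infty(-1,1)$ is a fixed function with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Two integrations by parts show that
\begin{equation}\label{E:Laplace}
\int_0^\infty\chi(y)e^{-\Lambda y}\,dy=\Lambda^{-1}+O(|\Lambda|^{-2})\qquad\text{if }\re\Lambda\geq-1 .
\end{equation}

\begin{lemma}\label{L:test}
Let $\Omega$ be pseudoconvex and $X$ smoothing. Take a sequence of points $P\in b\Omega$ with adapted coordinates, and numbers $\lambda\to\infty$ and $r$ with $\lambda^{\gamma-1}\leq r\leq\lambda^{-3/4}$ for a fixed $\gamma>0$. Suppose that the functions $f\in C^\infty(\overline\Omega)$ are supported where $|z-P|\lesssim r$, and that $|X^jf|\leq C_jr^{-j}$ for all $j\geq0$. Then
\[
\mathcal{I}:=\int_{y>0}f\,e^{-\lambda(y-ix)}\,dx\,dy\,du=O(\lambda^{-M})\qquad\text{for every }M>0 .
\]
\end{lemma}

\begin{proof}
Fix an integer $k\geq3M/\gamma$. Let $\phi\in H^k_X(\Omega)$, and choose $g\in H^k(\Omega)$ with $B\phi=Bg$. For holomorphic $h\in L^2(\Omega)$, inequality \eqref{E:dual} for the field $N^{1,0}$ gives $|(\phi,h)|=|(g,h)|\lesssim\|g\|_{H^k}\|\delta^kh\|$. By the uniform boundedness principle,
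\begin{equation}\label{E:UBP}
|(\phi,h)|\lesssim\|\phi\|_{k,X}\|\delta^kh\| .
\end{equation}

Write $\zeta=\zeta_P$. Then $\mathcal{I}=(\phi,e^{-\lambda\zeta})$, where $\phi$ is the product of $f$, a Jacobian, and $e^{\lambda(\bar\zeta-y+ix)}$. On the support of $f$ this last exponent is $O(\lambda r^2)$, its first derivatives are $O(\lambda r)$, and its higher derivatives are $O(\lambda)$. Since $\lambda r^2\leq1$, we get $|X^j\phi|\lesssim r^{-j}$ for $j\leq k$.

Pseudoconvexity and smoothness imply that, on $\Omega$ and for all $\xi\in\mathbb{C}^n$,
\[
-\sum\delta_{z_j\bar z_l}\xi_j\bar\xi_l\geq-C|\xi|\bigl(\delta|\xi|+|\partial\delta(\xi)|\bigr).
\]
With $b=|\partial\delta(\xi)|/(\delta+1/\lambda)$, the complex Hessian of $-\log(1+\lambda\delta)$ is therefore at least $b^2-C|\xi|b-C|\xi|^2\geq-C'|\xi|^2$. So
\[
\varphi=8M\log|z-P|-2k\log(1+\lambda\delta)+2kC'|z|^2
\]
is plurisubharmonic on $\Omega$, and $C'$ does not depend on $\lambda$.

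Let $H=\chi(\lambda^{1/2}|z-P|)e^{-\lambda\zeta}$. On its support $\re\zeta\geq\delta-C/\lambda$. Hence $(1+\lambda\delta)^k|H|\lesssim1$ and $(1+\lambda\delta)^k|\bar\partial H|\lesssim\lambda^{1/2}$, and $\bar\partial H$ is supported where $|z-P|\approx\lambda^{-1/2}$. H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} gives a solution of $\bar\partial v=\bar\partial H$ with
\[
\int_\Omega|v|^2e^{-\varphi}\leq C_\Omega\int_\Omega|\bar\partial H|^2e^{-\varphi}\lesssim\lambda^{4M}.
\]
Then $h=H-v$ is holomorphic and square-integrable, and $\|\delta^kh\|\lesssim\lambda^{2M-k}$. The $L^2$ norm of $v$ over the support of $\phi$ is $\lesssim r^{4M}\lambda^{2M}\leq\lambda^{-M}$. For large $\lambda$ we have $H=e^{-\lambda\zeta}$ on that support. By \eqref{E:UBP},
\[
|\mathcal{I}|\leq|(\phi,h)|+|(\phi,v)|\lesssim r^{-k}\lambda^{2M-k}+\lambda^{-M}\lesssim\lambda^{-M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
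The sufficiency statements in (b) and (c) follow from Theorem \ref{T:main}. For (c), note that adding $Z$ does not change $\alpha$ and $\beta$ on $b\Omega$, and that \eqref{E:A3strong} implies (A3). We prove the necessity statements by contradicting Lemma \ref{L:test}.

\smallskip
\emph{Part} (a). In this part $\alpha,\beta,\nu,Q$ are evaluated at $P$. In adapted coordinates, $Xy=\nu$ and $X(ix)=\alpha-\beta$ at $P$. If $\nu\neq0$, put $\omega=(\beta-\alpha)/\nu$, so that
\[
\re\omega=-Q/|\nu|^2,\qquad1+\omega=2\beta/\nu .
\]
If $\alpha=\beta=0$, put $\omega=0$. In both cases $\psi=ix+\omega y$ satisfies $X\psi(P)=0$. For $0<\mu\leq1$ consider
\[
f=\chi(x/r)\,\chi(|u|/r)\,\chi\bigl(y/(\mu r)\bigr)\,e^{-\lambda\psi},
\]
and suppose that
\begin{equation}\label{E:conds}
|\nu|\lesssim\mu,\qquad|\omega|\lesssim1/\mu,\qquad r\leq\lambda r^2\leq\mu,\qquad\lambda\mu r\,\re\omega\geq-1 .
\end{equation}
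On the support of $f$ in $\overline\Omega$ we then have $|e^{-\lambda\psi}|\leq e$, $Xy=O(\mu)$, and $\lambda X\psi=O(\lambda r/\mu)=O(1/r)$. For $j\geq2$, both $X^jy/(\mu r)$ and $\lambda X^j\psi$ are $O(r^{-2})$. Thus $|X^jf|\leq C_jr^{-j}$. Moreover, for a constant $c>0$,
\begin{equation}\label{E:Ia}
\mathcal{I}=c\,\mu r^{2n}\int_0^\infty\chi(y)e^{-\Lambda y}\,dy,\qquad\Lambda=\lambda\mu r(1+\omega).
\end{equation}

Suppose first that at some $P$ either $\alpha=\beta=0$, or $\nu\neq0$ and $Q\leq0$. Keep $P$ fixed, and take $\mu=1$, $r=\lambda^{-3/4}$, $\lambda\to\infty$. As $\re\omega\geq0$, \eqref{E:conds} holds. By \eqref{E:Ia} and \eqref{E:Laplace}, $|\mathcal{I}|\approx r^{2n-1}/\lambda$, contrary to Lemma \ref{L:test}. It follows that (A1) holds, and that $Q>0$ wherever $\nu\neq0$.

Suppose next that (A2) fails for some $\eta\in(0,1)$. By compactness and what was just proved, there is a sequence of points $P$ with $0<\mu:=|\nu|\to0$ and $Q\leq\mu^{1+\eta}$. Take $r=\mu^3$ and $\lambda=\mu^{-3-\eta}$. These satisfy \eqref{E:conds} and the assumptions of Lemma \ref{L:test}. By (A1) we have $|\beta|\approx1$, so $|\Lambda|\approx\mu^{-\eta}\to\infty$. Thus $|\mathcal{I}|\approx\mu^{6n+1+\eta}$. This is a fixed power of $\lambda$, again a contradiction.

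\smallskip
\emph{Part} (b). Let $X$ be smoothing. By (a), $X_b^{1,0}\delta=(\alpha-\beta)/2$ has no zeros on $b\Omega$: at a zero we would have $Q=0$, then $\nu=0$, and then $\alpha=0$. Hence $c$ has no zeros and $T$ is complex transversal. Suppose that (A3) fails for some $\eta$. Then there is a sequence of points $P$ with
\[
T\nu(P)\neq0,\qquad|\nu(P)|^{1-\eta}/|T\nu(P)|\to0 .
\]

Rescale $T$ and $c$ by real constants, bounded above and below in modulus, so that $T\im\zeta_P=1$ at $P$. Flowing along $T$ from $b\Omega\cap\{\im\zeta_P=0\}$ gives coordinates $(x,u)$ on $b\Omega$ with $T=\partial_x$. Extend $x$, $u$, and $c$ constantly along normals, and put $y=\delta$. These coordinates are adapted, and
\[
c^{-1}X=\partial_x+a(x,u)\partial_y+yW,\qquad a=(\nu/c)|_{b\Omega},
\]
where $a$ and the field $W$ are uniformly bounded in $C^\infty$.

We now find a scale on which $a(x,0)$ is close to a nonconstant monomial. Let $a_j=\partial_x^ja(0,0)/j!$. Eventually $a_1\neq0$, and $|a_0|^{1-\eta}/|a_1|\to0$. So there are positive numbers $\mu\to0$ with $|a_0|\leq\mu$ and $|a_1|\geq\mu^{1-\eta}$. Along a diagonal subsequence, all the limits
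\[
v_j=\lim\frac{\log|a_j|}{\log\mu}\in[0,\infty]
\]
exist, and $v_0\geq1$, $v_1\leq1-\eta$. Choose $\sigma\in(0,\eta)$ so that the finite numbers among the $v_j+j\sigma$ are distinct; only countably many $\sigma$ are excluded. Since $v_j+j\sigma\to\infty$, there is a strict minimum, at $j=m-1$ say. As $v_1+\sigma<v_0$, we have $m\geq2$. Put
\[
r=\mu^\sigma,\qquad\ell=|a_{m-1}|r^m,\qquad\vartheta=a_{m-1}/|a_{m-1}| .
\]
Then $r^C\lesssim\ell\lesssim r^2$ for some $C$. Rescale by $(x,y,u)=(r\tilde x,\ell\tilde y,\ell\tilde u)$. We claim that, for some $\gamma_0\in(0,1)$,
\begin{equation}\label{E:model}
rc^{-1}X=\partial_{\tilde x}+\vartheta\tilde x^{m-1}\partial_{\tilde y}+O(r^{\gamma_0}),
\end{equation}
where the error is measured in any $C^j$ norm on the unit cube in the new variables. Indeed, the field $ryW$ is $O(r)$ in this sense, and so is $(r/\ell)\bigl(a(r\tilde x,\ell\tilde u)-a(r\tilde x,0)\bigr)$. Expand $(r/\ell)a(r\tilde x,0)$ to a fixed order greater than $C+m$. The remainder is $O(r)$, and the coefficient of $\tilde x^j$ is $a_jr^j/(|a_{m-1}|r^{m-1})$. For $j\neq m-1$ this is bounded by a positive power of $r$, by the choice of $m$. This proves \eqref{E:model}.

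Let $\Lambda=r^{-\gamma_0/m}$ and $\lambda=\Lambda^{1/2}/r$. Then $r$ and $\lambda$ are related as in Lemma \ref{L:test}. Passing to a subsequence, fix a sign with $\re(\pm i\bar\vartheta)\geq0$, and set
\[
f=\chi(\tilde x)\chi(\tilde y)\chi(|\tilde u|)\exp\bigl(\pm i\Lambda^m(\tilde x^m-m\bar\vartheta\tilde y)\bigr).
\]
Then $|f|\leq1$ for $\tilde y\geq0$. The main part of \eqref{E:model} annihilates the exponent, and $\Lambda^mr^{\gamma_0}=1$. Hence $(rc^{-1}X)^jf=O(1)$ for every $j$, and so $|X^jf|\leq C_jr^{-j}$. Up to a positive constant, $\mathcal{I}$ equals
\[
\frac{r\ell^{2n-1}}{\Lambda}\int_{\mathbb{R}}\chi(\xi/\Lambda)e^{\pm i\xi^m+i\Lambda^{-1/2}\xi}\,d\xi\ \int_0^\infty\chi(\tilde y)e^{-(\lambda\ell\pm im\bar\vartheta\Lambda^m)\tilde y}\,d\tilde y .
\]
Since $\lambda\ell\to0$, the second integral has modulus $\approx\Lambda^{-m}$ by \eqref{E:Laplace}. In the first, integration by parts shows that the region $|\xi|\geq S\geq1$ contributes $O(1/S)$, uniformly in $\Lambda\geq1$. So the first integral tends to the improper integral $\int_{\mathbb{R}}e^{\pm i\xi^m}d\xi$, whose real part is $2\Gamma(1+1/m)\cos(\pi/(2m))>0$. Thus $|\mathcal{I}|$ is bounded below by a fixed power of $1/\lambda$. This contradicts Lemma \ref{L:test} and proves (A3).

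\smallskip
\emph{Part} (c). Conditions (A1) and (A2) follow from (a). Let $T$ be any real, tangential, complex transversal field, and put $c=X_b^{1,0}\delta/T^{1,0}\delta$ on $b\Omega$. As in (b), $c$ has no zeros. Any smooth extension $Z$ of $cT-X_b$ is complex tangential, and $(X+Z)_b=cT$ on $b\Omega$. Part (b), applied to $X+Z$, gives $|T\nu|\leq C_\eta|\nu|^{1-\eta}$. Finitely many such $T$ span the tangent bundle of $b\Omega$: take $i(N^{1,0}-N^{0,1})$ and its sums with real complex tangential fields. This proves \eqref{E:A3strong}.
\end{proof}

\begin{remark}\label{R:ball}
Let $\Omega$ be the unit ball, $n\geq2$. Let $T$ and $S$ be the real fields generating the rotations $z\mapsto e^{i\theta}z$ and $z_1\mapsto e^{i\theta}z_1$, and let $E$ be the real field generating dilations. Put
\[
w=\re(z_1\bar z_2),\qquad A=S+w^2E,\qquad X=-iT+A .
\]
On the sphere, $\nu=-w^2$ and $X_b\nu=2w\im(z_1\bar z_2)$, so (A3) fails.

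Nevertheless $X$ is smoothing. The real field $A$ never points into the ball. The divergence theorem and Friedrichs' lemma therefore give $\re(Ag,g)\geq-C\|g\|^2$ whenever $g,Ag\in L^2(\Omega)$. Decompose $f\in H^k_X(\Omega)$ as $\sum f_m$, with $Tf_m=imf_m$. Since $A$ commutes with $T$, we have $(X^kf)_m=(m+A)^kf_m$. Hence $\|(X^kf)_m\|\geq(m-C)^k\|f_m\|$ for $m>C$. Now $Bf_m$ is a homogeneous polynomial of degree $m$, and is zero for $m<0$. Thus
\[
\|Bf\|_{H^k}^2\approx\sum_{m\geq0}(1+m)^{2k}\|Bf_m\|^2\lesssim\|f\|_{k,X}^2 .
\]

By Theorem \ref{T:converse}(c), some $X+Z$ is not smoothing. So the boundary values of $\alpha$ and $\beta$ do not determine whether an individual field is smoothing. Our theorems leave undecided the individual fields that satisfy (A1) and (A2), violate (A3), and have a tangential part that is not a multiple of a real field. Such a field requires $n\geq2$, and it is tangential on a proper nonempty subset of some component of $b\Omega$.
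\end{remark}

\begin{thebibliography}{99}

\bibitem{Bell} S. R. Bell, \emph{Biholomorphic mappings and the $\bar\partial$-problem}, Ann. of Math. (2) \textbf{114} (1981), 103--113.

\bibitem{BCH} S. Berhanu, P. D. Cordaro, and J. Hounie, \emph{An Introduction to Involutive Structures}, Cambridge University Press, 2008.

\bibitem{BS} H. P. Boas and E. J. Straube, \emph{Global regularity of the $\bar\partial$-Neumann problem: a survey of the $L^2$-Sobolev theory}, Several Complex Variables, MSRI Publ. \textbf{37}, Cambridge University Press, 1999, 79--111.

\bibitem{CDM} P. Charpentier, Y. Dupain, and M. Mounkaila, \emph{On estimates for weighted Bergman projections}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1403.3412.

\bibitem{Her1} A.-K. Herbig, \emph{A note on a smoothing property of the harmonic Bergman projection}, Internat. J. Math. \textbf{24} (2013); arXiv:1204.2200.

\bibitem{Her2} A.-K. Herbig, \emph{Integrating holomorphic $L^1$-functions}, arXiv:1303.5220.

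\bibitem{HM} A.-K. Herbig and J. D. McNeal, \emph{A smoothing property of the Bergman projection}, Math. Ann. \textbf{354} (2012); arXiv:1010.5462.

\bibitem{HMS} A.-K. Herbig, J. D. McNeal, and E. J. Straube, \emph{Duality of holomorphic function spaces and smoothing properties of the Bergman projection}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1110.1533.

\bibitem{Hor60} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. \textbf{140} (1960), 169--173.

\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Pee} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{RZ} S. Ravisankar and Y. E. Zeytuncu, \emph{A note on smoothing properties of the Bergman projection}, arXiv:1603.03838.

\bibitem{Str} E. J. Straube, \emph{Orthogonal projections onto subspaces of the harmonic Bergman space}, Pacific J. Math. \textbf{123} (1986), 465--476.

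\bibitem{Thuc} P. T. Thuc, \emph{On smoothing properties of the Bergman projection}, arXiv:1912.03473.

\end{thebibliography}

\end{document}
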